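\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[The hyperbolic Busemann-Petty problem: a cylinder and a ball]
{An elementary solution to the lower dimensional Busemann-Petty problem in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the lower dimensional Busemann-Petty problem one tries to compare the volumes of two
origin-symmetric convex bodies by comparing their central $k$-dimensional sections. Using the
Fourier transform of distributions, Yaskin showed that in the hyperbolic space $\mathbb{H}^n$ the
comparison fails whenever $2\le k<n$. We prove this theorem with polar coordinates and one-variable
calculus. A single pair of bodies, a truncated cylinder in the Klein model and a ball, is a
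counterexample for all such $k$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that each central hyperplane section of an origin-symmetric convex body in $\mathbb{R}^n$ is
smaller than the corresponding section of another such body. The Busemann-Petty problem is to decide
whether the first body must then have smaller volume. This is so for $n\le 4$, but not for $n\ge5$;
see \cite{GKS} and the history given in \cite{K}.

Replacing hyperplanes by subspaces of a fixed dimension $k$ leads to the lower dimensional
Busemann-Petty problem. Counterexamples for $4\le k<n$ are due to Bourgain and Zhang \cite{BZ} (see
also \cite{RZ}). A recent preprint of Lin, Liu and Xiong \cite{LLX} gives an affirmative answer for
$k=2,3$.

This note concerns the hyperbolic version of the problem. Fix an origin in $\mathbb{H}^n$, $n\ge3$,
and an integer $2\le k<n$. If origin-symmetric convex bodies $K,L\subset\mathbb{H}^n$ satisfy
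$$\vol_k(K\cap H)\le\vol_k(L\cap H)$$
for all totally geodesic $k$-planes $H$ containing the origin, must we have
$$\vol_n(K)\le\vol_n(L)?$$

Yaskin gave a negative answer, first for $k=n-1$ in \cite{Y1} and then for all $2\le k<n$ in
\cite{Y2}. He finds a smooth body for which an associated distribution is not positive definite,
using one construction for $k=2,3$ and another for $k\ge4$. He then perturbs this body by means of
Parseval's formula on the sphere and an argument of Zvavitch \cite{Zv}. Dann \cite{D} carried this
scheme over to the complex hyperbolic space, and Rubin \cite{Ru} studied the lower dimensional
problem with general weights.

We give a direct proof of Yaskin's theorem. Most of a large hyperbolic ball lies near its boundary.
Hence the fraction of the ball occupied by a cylinder of the Klein model is, in the limit, the measure
of the two spherical caps that the cylinder cuts out at infinity. The theorem thus reduces to
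comparing caps on spheres of different dimensions, which takes a few lines. At the end of the paper,
as a supplement, we use many caps in place of two to make the ratio of the volumes arbitrarily large.

Testing a simple body against a ball is an old idea: in $\mathbb{R}^n$ it was done by Ball \cite{B}
with a cube and by Giannopoulos \cite{G} with a cylinder. A cylinder reaching almost to infinity
also occurs in \cite{Y1,Y2}. There it is a cylinder of the Poincar\'e model, and it serves as the
body to be perturbed, the one with the larger sections. No result of the papers mentioned above is
used in our proofs.

\section{Hyperbolic geometry}

We work in the Klein (projective) model, for which we refer to \cite[\S 6.1]{R}. Here $\mathbb{H}^n$
is the open unit ball of $\mathbb{R}^n$, and geodesics are Euclidean chords. Thus a convex body in
$\mathbb{H}^n$ is simply a Euclidean convex body (a compact convex set with interior points)
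contained in the open unit ball. The totally geodesic planes through the origin are cut out by linear
subspaces, and orthogonal maps are isometries. We write $|\cdot|$ for the Euclidean norm, while
$\vol_k$ always stands for hyperbolic volume.

For $\theta\in S^{n-1}$ and $t\ge0$, the point $(\tanh t)\theta$ is at hyperbolic distance $t$ from
the origin, and in these coordinates the metric is $dt^2+\sinh^2t\,d\theta^2$. The centered ball of
hyperbolic radius $R$ is therefore
$$D_R=\{x\in\mathbb{R}^n:|x|\le\tanh R\},$$
and each of its central $k$-dimensional sections has volume
$$V_k(R)=|S^{k-1}|\int_0^R\sinh^{k-1}t\,dt,$$
where $|S^{k-1}|$ is the area of the unit sphere. If $k\ge2$, then $V_k(R)$ is asymptotic to a
positive constant times $e^{(k-1)R}$. So, for every fixed $s$,
\begin{equation}\label{eqn:growth}
\lim_{R\to\infty}\frac{V_k(R)}{V_k(R-s)}=e^{(k-1)s}.
\end{equation}

For an origin-symmetric convex body $K$ in $\mathbb{H}^n$, let
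$r_K(\theta)=\max\{t\ge0:(\tanh t)\theta\in K\}$. If $H$ is a $k$-dimensional subspace of
$\mathbb{R}^n$ and $\sigma_H$ is the rotation invariant probability measure on $S^{n-1}\cap H$, then
integration in polar coordinates gives
\begin{equation}\label{eqn:polar}
\vol_k(K\cap H)=\int_{S^{n-1}\cap H}V_k(r_K(\theta))\,d\sigma_H(\theta).
\end{equation}
The case $k=n$, $H=\mathbb{R}^n$ is included.

\section{Measure of spherical caps}

Fix any number $a\in(0,1)$. For $k\ge2$, let $p_k\in(0,1)$ be the normalized measure of the pair of
opposite caps
$$\{\theta\in S^{k-1}:\theta_1^2+\cdots+\theta_{k-1}^2\le a^2\}.$$

\begin{Lem}\label{Lem:caps}
The sequence $p_k^{1/(k-1)}$, $k\ge2$, is strictly increasing.
\end{Lem}

\begin{proof}
Put $m=k-1$. In spherical coordinates, $p_k=I_m(a)/I_m(1)$, where
$$I_m(x)=\int_0^{\arcsin x}\sin^{m-1}\varphi\,d\varphi=\int_0^x\frac{t^{m-1}}{\sqrt{1-t^2}}\,dt.$$
The substitution $t=xu^{1/m}$ gives
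$$mI_m(x)=x^mJ_m(x),\qquad J_m(x)=\int_0^1\frac{du}{\sqrt{1-x^2u^{2/m}}}.$$
Therefore
$$\frac1m\log p_k=-\int_a^1\frac{I_m'(x)}{mI_m(x)}\,dx=-\int_a^1\frac{dx}{x\sqrt{1-x^2}\,J_m(x)}.$$
For $0<u<1$ the number $u^{2/m}$ strictly increases with $m$. Hence so does $J_m(x)$ for $0<x<1$,
and so does the right-hand side of the last formula.
\end{proof}

\section{Main results}

Write $x'=(x_1,\dots,x_{n-1})$ for $x\in\mathbb{R}^n$, and consider the truncated cylinder
$$K_R=\{x\in D_R:|x'|\le a\},\qquad R>0.$$
It is the intersection of a Euclidean ball and a Euclidean cylinder, and so it is an
origin-symmetric convex body in $\mathbb{H}^n$.

\begin{Prop}\label{Prop:cylinder}
Let $2\le k\le n$. Then
$$\lim_{R\to\infty}\ \max_{\dim H=k}\frac{\vol_k(K_R\cap H)}{V_k(R)}=p_k,$$
where the maximum is taken over linear subspaces of $\mathbb{R}^n$.
\end{Prop}

\begin{proof}
We first check that the largest sections are those containing the axis of the cylinder. Given $H$,
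write the orthogonal projection of the basis vector $e_n$ onto $H$ as $\lambda u$, with $u\in H$ a
unit vector and $0\le\lambda\le1$. For $x\in H$ we have $x_n=\lambda\langle x,u\rangle$, so
$|x'|^2\ge|x|^2-\langle x,u\rangle^2$. Hence
$$K_R\cap H\subset\{x\in D_R\cap H:|x|^2-\langle x,u\rangle^2\le a^2\},$$
with equality if $e_n\in H$. By rotation invariance, the $k$-volume of the set on the right does not
depend on $H$ or $u$. So the maximum is attained at any $H$ containing $e_n$.

Fix such an $H$, and let $\theta\in S^{n-1}\cap H$. If $|\theta'|\le a$, then the geodesic ray in the
direction $\theta$ never leaves the cylinder, and $r_{K_R}(\theta)=R$. If $|\theta'|>a$, then
$\tanh r_{K_R}(\theta)\le a/|\theta'|<1$, so $r_{K_R}(\theta)$ stays bounded as $R\to\infty$. Thus the
functions $V_k(r_{K_R}(\theta))/V_k(R)$, whose values lie in $[0,1]$, converge pointwise to the
indicator of the set $\{|\theta'|\le a\}$. This set has $\sigma_H$-measure $p_k$, and the claim follows
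from (\ref{eqn:polar}) by bounded convergence.
\end{proof}

We can now prove the theorem of \cite{Y2}, with bodies that do not depend on the dimension of the
sections.

\begin{Thm}\label{Thm:main}
For every $n\ge3$ one can find an origin-symmetric convex body $K$ and a centered ball $L$ in
$\mathbb{H}^n$ such that
$$\vol_k(K\cap H)<\vol_k(L\cap H)$$
for all $2\le k\le n-1$ and all totally geodesic $k$-planes $H$ containing the origin, while
$$\vol_n(K)>\vol_n(L).$$
\end{Thm}

\begin{proof}
By Lemma \ref{Lem:caps} there is $s>0$ such that
$$p_k^{1/(k-1)}<e^{-s}<p_n^{1/(n-1)}\qquad\mbox{for all }2\le k\le n-1.$$
For $2\le k\le n$, Proposition \ref{Prop:cylinder} and (\ref{eqn:growth}) give
$$\lim_{R\to\infty}\ \max_{\dim H=k}\frac{\vol_k(K_R\cap H)}{\vol_k(D_{R-s}\cap H)}=p_k\,e^{(k-1)s}.$$
This limit is less than $1$ for $k\le n-1$ and greater than $1$ for $k=n$. Take $K=K_R$ and
$L=D_{R-s}$ with $R$ large enough.
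\end{proof}

\begin{Rmk}\rm
For example, let $n=3$ and $a=\sqrt3/2$. Then $p_2=2/3$ and $p_3=1/2$, and we may take $e^{-s}=7/10$.
The ratio of the largest sections tends to $20/21$, and the ratio of the volumes tends to $50/49$.
\end{Rmk}

This completes the solution of the problem. We add that the same idea rules out a comparison of
volumes up to a constant, even one depending on $n$. The device of placing the mass near many
scattered points and taking a convex hull is familiar from the example of Klartag and Koldobsky
\cite{KK} in the slicing problem for measures.

\begin{Thm}\label{Thm:ratio}
For every $n\ge3$ and $M>0$, the bodies in Theorem \ref{Thm:main} can be chosen so that
$\vol_n(K)>M\,\vol_n(L)$.
\end{Thm}

\begin{proof}
Take $N\ge n$ unit vectors $u_1,\dots,u_N$, any $n$ of which are linearly independent. Let
$A\subset S^{n-1}$ be the union of the closed caps of radius $\delta$ centered at the points
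$\pm u_i$, and let $U$ be the union of the open caps of radius $2\delta$ with the same centers. By
compactness of the set of hyperplanes through the origin, for all small $\delta$ none of them comes
within distance $2\delta$ of $n$ of the points $u_i$. Then every proper subspace meets at most
$2(n-1)$ of the caps forming $U$. For small $\delta$ the caps are also disjoint. Consequently
$$\sigma_{\mathbb{R}^n}(A)\ge cN\delta^{n-1},\qquad
\sigma_H(U\cap H)\le(C\delta)^{k-1}\quad\mbox{if }2\le k=\dim H<n,$$
where $c,C>0$ depend only on $n$. Fix such a $\delta$ with $2C\delta<1$.

Let $P$ be the convex hull of $A$, and let $K=P\cap D_R$. This is an origin-symmetric convex body,
and $r_K=R$ on $A$. Since the Euclidean ball is strictly convex, $P\cap S^{n-1}=A\subset U$. Hence the
compact set $\{t\theta\in P:t\ge0,\ \theta\in S^{n-1}\setminus U\}$ lies in the open unit ball, and
therefore in some $D_{R_0}$, with $R_0$ independent of $R$. Thus $r_K\le R_0$ outside $U$, and
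(\ref{eqn:polar}) gives
$$\vol_k(K\cap H)\le V_k(R_0)+(C\delta)^{k-1}V_k(R),\qquad \vol_n(K)\ge cN\delta^{n-1}V_n(R).$$
Put $L=D_{R-s}$, where $e^{-s}=2C\delta$. Divide these two bounds by $V_k(R-s)$ and $V_n(R-s)$,
respectively. By (\ref{eqn:growth}), as $R\to\infty$ the right-hand sides tend to $2^{1-k}<1$ and to
$cN(2C)^{1-n}$. It remains to choose $N$ so that the latter number exceeds $\max(M,1)$, and then to
take $R$ large.
\end{proof}

\end{document}
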